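\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\lf}{\operatorname{left}}
\newcommand{\ASM}{\operatorname{ASM}}
\newcommand{\AST}{\operatorname{AST}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hf}{\hat f}

\numberwithin{equation}{section}

\begin{document}

\title[Weighted enumeration of alternating sign triangles]{A weighted refinement of the enumeration of alternating sign triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer proved that a statistic $\rho$ on alternating sign triangles (ASTs) is distributed like the column of the $1$ in the top row of an alternating sign matrix (ASM). Ayyer, Behrend and Fischer proved that the number of $-1$'s and the inversion number have the same joint distribution on ASTs and on ASMs. The two results cannot simply be merged, but we show that they are specializations of one identity, which expresses the generating function of ASMs with respect to all three statistics in terms of ASTs. In particular, Fischer's theorem remains true if any given number of $1$'s is marked. We also incorporate a second boundary of the ASM, and we extend the theorem to alternating sign trapezoids of arbitrary base, where $\rho$ corresponds to the number of maximal parts of a column strict shifted plane partition. The proofs rest on a six-vertex model whose boundary weights play the role of an additional row or column.
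\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign triangle} (AST) of order $n$ is an array $(a_{i,j})_{1\le i\le n,\ i\le j\le 2n-i}$ of $0$'s, $1$'s and $-1$'s such that
\begin{enumerate}
\item all partial row sums, taken from the left, and all partial column sums, taken from the top, are $0$ or $1$, and
\item every row has sum $1$.
\end{enumerate}
An \emph{alternating sign matrix} (ASM) is a square matrix with the same two properties. We write $\AST(n)$ and $\ASM(n)$ for the sets of these objects of order $n$. The elements of $\AST(3)$ are
\begin{gather*}
\begin{smallmatrix}1&0&0&0&0\\&1&0&0\\&&1\end{smallmatrix},\qquad
\begin{smallmatrix}1&0&0&0&0\\&0&0&1\\&&1\end{smallmatrix},\qquad
\begin{smallmatrix}0&1&0&0&0\\&0&0&1\\&&1\end{smallmatrix},\qquad
\begin{smallmatrix}0&0&0&1&0\\&1&0&0\\&&1\end{smallmatrix},\\[2mm]
\begin{smallmatrix}0&0&0&0&1\\&1&0&0\\&&1\end{smallmatrix},\qquad
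\begin{smallmatrix}0&0&0&0&1\\&0&0&1\\&&1\end{smallmatrix},\qquad
\begin{smallmatrix}0&0&1&0&0\\&1&-1&1\\&&1\end{smallmatrix}.
\end{gather*}
For an array $A$ of either kind, let $\mu(A)$ be the number of $-1$'s, and let
\begin{equation}\label{invdef}
\inv(A)=\sum_{i'<i,\ j'\le j}a_{i',j}\,a_{i,j'}
\end{equation}
be the inversion number, where missing entries are read as $0$. For an ASM $A$, let $\tp(A)$, $\bt(A)$ and $\lf(A)$ be the position of the $1$ in the top row, in the bottom row and in the first column, counted from the left or from the top.

A column with sum $1$ is a \emph{$1$-column}. It is an \emph{$11$-column} or a \emph{$10$-column} according to whether its bottom entry is $1$ or $0$. For an AST $T$, we set
\begin{align*}
p_1(T),\ p_0(T)&=\text{\# of $11$-columns, of $10$-columns left of the central column},\\
q_1(T),\ q_0(T)&=\text{\# of $11$-columns, of $10$-columns right of the central column},
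\end{align*}
and $\rho(T)=p_1(T)+q_0(T)+1$.

Ayyer, Behrend and Fischer \cite[Theorem~5.5]{ABF}, who introduced ASTs, showed that $(\mu,\inv)$ has the same distribution on $\AST(n)$ as on $\ASM(n)$. Fischer \cite[Theorem~1]{Fischer} confirmed a conjecture of Behrend by showing that $\rho$ is distributed on $\AST(n)$ like $\tp$ on $\ASM(n)$. Her proof passes through totally symmetric self-complementary plane partitions and uses a theorem of Fonseca and Zinn-Justin \cite{FZ}. Later, Gangl refined the relation to these plane partitions by the numbers of zero columns at the two ends of an AST \cite{Gangl1}, and matched these two numbers with the sizes of the zero corners of an ASM \cite{Gangl2}. His results do not involve $\mu$ or $\inv$.

For descending plane partitions, all three of $\mu$, $\inv$ and $\tp$ can be matched simultaneously \cite{BDZ}. For ASTs, the obvious analogue is false: only five ASTs of order $4$ have $\mu=0$ and $\rho=4$, while six ASMs have $\mu=0$ and $\tp=4$. Our main result shows how to correct it. Only the weights of the $11$-columns have to be changed.

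\begin{theo}\label{main}
Let $n\ge1$, let $u,v,t$ be indeterminates, and define the weight of an AST $T$ by
$$
W(T)=u^{\inv(T)}v^{\mu(T)}\,\alpha^{p_1(T)}\beta^{q_1(T)}t^{q_0(T)},\qquad
\alpha=1+\frac{(t-1)u}{v},\quad \beta=t+\frac{1-t}{v}.
$$
Then
$$
\sum_{T\in\AST(n)}W(T)=\sum_{A\in\ASM(n)}u^{\inv(A)}v^{\mu(A)}t^{\tp(A)-1}.
$$
\end{theo}

For $t=1$ this is the theorem of Ayyer, Behrend and Fischer. For $u=v=1$ we have $W(T)=t^{\rho(T)-1}$ and obtain Fischer's theorem. The seven ASTs above have weights $\alpha^2$, $u\alpha\beta$, $u\beta$, $u^2\alpha t$, $u^2\alpha\beta$, $u^3\beta^2$, $uv\alpha\beta$, and these add up to $1+u+(u+uv+u^2)t+(u^2+u^3)t^2$.

Theorem~\ref{main} becomes an equidistribution if the $1$'s are decorated, much as in the arrowed monotone triangles of \cite{FSA}.

\begin{cor}\label{marked}
Let $n\ge1$.
\begin{enumerate}
\item Allow each $1$ to be marked, and compute $\rho$ by treating $11$-columns with a marked bottom entry as $10$-columns. Then, for all $k$ and $r$, the ASTs of order $n$ with $k$ marks and $\rho=r$ are equinumerous with the ASMs of order $n$ with $k$ marks and $\tp=r$.
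\item Colour each $1$ red, blue or green. Compute $\rho$ by treating a left $11$-column as a $10$-column unless its bottom entry is red, and a right $11$-column as a $10$-column unless its bottom entry is blue. Then $(\rho,\ \inv+\#\mathrm{red},\ \#\mathrm{green})$ is distributed on coloured ASTs of order $n$ like $(\tp,\ \inv+\#\mathrm{red},\ \#\mathrm{green})$ on coloured ASMs of order $n$.
\end{enumerate}
\end{cor}

Fischer's theorem is the case $k=0$ of (1).

A second boundary of the ASM can be read off from the central column of the AST. Call a zero \emph{even} if the sum of the entries to its left equals the sum of the entries above it, and \emph{odd} otherwise. Let $\nu(T)$ be the number of even zeros and $\kappa(T)$ the number of $-1$'s in the central column of $T$.

\begin{theo}\label{double}
Let $n\ge1$ and $\gamma=s+(1-s)(1-us)/v$. For an ASM $A=(a_{i,j})$, put $\chi(A)=1$ if $a_{1,1}=1$, and $\chi(A)=1-(1-s^{-1})(1-t^{-1})/v$ otherwise. Then
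\begin{equation}\label{adjacent}
\sum_{T\in\AST(n)}W(T)\,s^{\nu(T)}\gamma^{\kappa(T)}
=\sum_{A\in\ASM(n)}\chi(A)\,u^{\inv(A)}v^{\mu(A)}t^{\tp(A)-1}s^{\lf(A)-1}.
\end{equation}
Moreover,
\begin{equation}\label{opposite}
\sum_{T\in\AST(n)}t^{\rho(T)-1}s^{\nu(T)}(1-s+s^2)^{\kappa(T)}
=\sum_{A\in\ASM(n)}t^{\tp(A)-1}s^{\bt(A)-1}.
\end{equation}
\end{theo}

Our last result concerns trapezoids. For $N\ge1$ and $l\ge2$, an \emph{$(N,l)$-alternating sign trapezoid} has $N$ centred rows of lengths $2N+l-2,2N+l-4,\ldots,l$, satisfies the two conditions in the definition of ASTs, and has sum $0$ in each of its $l-2$ central columns \cite{Trapez}. Deleting the bottom $1$ identifies ASTs of order $N+1$ with $(N,3)$-trapezoids. The statistics $\mu,\inv,p_0,p_1,q_0,q_1,\rho$ are defined for trapezoids by the same formulas. Note that $p_0+p_1+q_0+q_1=N$.

A \emph{column strict shifted plane partition} is a filling $(\pi_{i,j})$ of a shifted Ferrers diagram with positive integers that decrease weakly along rows and strictly down columns. It has \emph{class $k$} if the first part of every row is $k$ plus the length of the row. Let $\mathcal C(N,k)$ be the set of those of class $k$ with at most $N$ parts in the top row, including the empty one. A part is \emph{special} if $\pi_{i,j}\le j-i+k$, and \emph{maximal} if $\pi_{i,j}=N+k$. We write $\operatorname{sp}$, $\operatorname{nsp}$, $\operatorname{mx}$ and $\operatorname{rows}$ for the numbers of special parts, non-special parts, maximal parts and rows.

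\begin{theo}\label{trapezoid}
Let $N\ge1$ and $l\ge2$. Summing over all $(N,l)$-trapezoids $T$, we have
\begin{multline*}
\sum_T u^{\inv+q_1}v^{\mu}w^{q_0+q_1}\,t^{q_1}\bigl(v+(t-1)u\bigr)^{p_0}\bigl(1+(v-1)t\bigr)^{q_0}\\
=\sum_{\pi\in\mathcal C(N,l-1)}u^{\operatorname{nsp}(\pi)}v^{\operatorname{sp}(\pi)}w^{\operatorname{rows}(\pi)}t^{\operatorname{mx}(\pi)}.
\end{multline*}
\end{theo}

Setting $u=v=1$ and reflecting the trapezoids gives the following.

\begin{cor}\label{trapcor}
The $(N,l)$-trapezoids with $\rho=r$ and with $j$ $1$-columns on the left are equinumerous with the elements of $\mathcal C(N,l-1)$ that have $r-1$ maximal parts and $j$ rows.
\end{cor}

The set $\mathcal C(N,2)$ corresponds to descending plane partitions, whose number of maximal parts is distributed like $\tp-1$ on $\ASM(N+1)$ \cite{BDZ}. Thus Corollary~\ref{trapcor} extends Fischer's theorem from $l=3$ to all $l\ge2$. Trapezoids were first related to $\mathcal C(N,l-1)$ by Fischer \cite{Trapez}, with three statistics, and H\"ongesberg \cite{Hoen1} added $\mu$. Neither result involves maximal parts. The case $t=u=1$ of Theorem~\ref{trapezoid} follows from \cite{Hoen1}. An inversion refinement was conjectured by Behrend and Fischer, see \cite[Section~4.2]{Hoen2}, and a six-vertex proof of the equinumeracy by these two authors is announced in \cite{Trapez}.

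We use the six-vertex model. The treatment of ASTs by means of a triangular solution of the reflection equation, and their comparison with ASMs whose rows and columns carry the same parameters, go back to \cite{ABF}. The new ingredient is a family of boundary weights that acts like an additional row of the ASM (Theorem~\ref{master}). A companion family acts like an additional column and leads to Theorem~\ref{trapezoid}.

\section{Preliminaries: the six-vertex model}

All identities in Sections 2--4 are identities between meromorphic functions of $\eta$ and of further parameters, so we may assume in the proofs that these are generic. Let
$$
\wa(x)=\sin(\eta+x),\qquad \wb(x)=\sin(\eta-x),\qquad \wc=\sin2\eta .
$$
The addition theorem gives
\begin{align}
\wa(x+d)\,\wb(x)-\wa(x)\,\wb(x+d)&=\wc\sin d,\label{I1}\\
\wc\,\wa(x+d)-\wb(x)\sin d&=\wa(x)\sin(2\eta+d),\label{I2}\\
\wc\,\wb(x+d)+\wa(x)\sin d&=\wb(x)\sin(2\eta-d),\label{I3}\\
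\wa(x+d)\,\wa(x+d')-\sin d\sin d'&=\wa(x)\,\wa(x+d+d'),\label{I4}\\
\wa(x)^2+\wb(x)^2+2\cos2\eta\;\wa(x)\wb(x)&=\wc^2,\label{I5}
\end{align}
and \eqref{I4} also holds with $\wb$ in place of $\wa$.

The \emph{left} and \emph{right state} of an entry are the partial row sums just before and just after it. The \emph{top} and \emph{bottom state} are defined in the same way from its column. If the row has parameter $x$ and the column has parameter $y$, then the \emph{standard weight} of the entry is $\wa(x+y)$ for an even zero, $\wb(x+y)$ for an odd zero, and $\wc$ for $\pm1$.

\begin{lem}\label{count}
An ASM or AST has $2\inv$ even zeros. An $(N,l)$-trapezoid has $2\inv+(l-1)(q_0+q_1)$ even zeros.
\end{lem}

\begin{proof}
For a position in a rectangular array, let $\sigma$ be the top state and $\tau$ the right state. Then $\sigma\tau$ is the indicator of the even zeros with states $1$, and $(1-\sigma)(1-\tau)$ is that of the even zeros with states $0$. By \eqref{invdef}, the first kind occurs $\inv$ times. Hence the second kind occurs $\inv+\sum(1-\sigma-\tau)$ times. For an ASM, the last sum is $n^2-\binom n2-\binom{n+1}2=0$.

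Pad a trapezoid with zeros to an $N\times(2N+l-2)$ rectangle. Let $d_L$ and $d_R$ be the numbers of added zeros in the left and in the right $1$-columns, and let $q=q_0+q_1$. We have $\sum\sigma=\binom N2$. A $1$-column that contains $d$ added zeros contributes $N+l-1+d$ to $\sum\tau$ if it is on the left, and $N-d$ if it is on the right. It follows that
$$
\sum(1-\sigma-\tau)=\binom N2+(l-1)q-d_L+d_R .
$$
Exactly $\binom N2-d_L+d_R$ of the added zeros are even, and this proves the formula for trapezoids. Finally, appending the bottom $1$ to an $(N,3)$-trapezoid increases $\inv$ by $q$.
\end{proof}

Let $V$ be a vector space with basis $e_0,e_1$, and write $e_{r_1\ldots r_N}$ for the induced basis of $V^{\otimes N}$. Define $R(d)$ on $V\otimes V$ by $R(d)e_{00}=e_{00}$, $R(d)e_{11}=e_{11}$ and
$$
R(d)e_{10}=\frac{\wc\,e_{10}-\sin d\;e_{01}}{\sin(2\eta+d)},\qquad
R(d)e_{01}=\frac{\wc\,e_{01}-\sin d\;e_{10}}{\sin(2\eta+d)}.
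$$
This matrix is symmetric, it is invariant under the exchange of $0$ and $1$, and $R(d)^{-1}=R(-d)$. We write $R_i(d)$ for its action on the factors $i,i+1$ of $V^{\otimes N}$. For $\bx=(x_1,\ldots,x_N)$, let $\bx^{(i)}$ be obtained by exchanging $x_i$ and $x_{i+1}$.

Consider one column with parameter $y$ in rows with parameters $\bx$, and fix its top state $\sigma$ and its bottom state $\tau$. The products of standard weights form a matrix $M_{\sigma\tau}(\bx;y)$ that maps the left states to the right states. The following is the Yang--Baxter equation \cite{Baxter} in our conventions.

\begin{lem}\label{YB}
We have $R_i(d)\,M_{\sigma\tau}(\bx;y)=M_{\sigma\tau}(\bx^{(i)};y)\,R_i(d)$ with $d=x_i-x_{i+1}$.
\end{lem}

\begin{proof}
It suffices to take $N=2$ and, by the symmetry between the states $0$ and $1$, $\sigma=0$. Put $\wa_i=\wa(x_i+y)$ and $\wb_i=\wb(x_i+y)$. The images of $e_{00},e_{10},e_{01},e_{11}$ are
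\begin{align*}
&\wa_1\wa_2e_{00},\quad \wb_1\wa_2e_{10},\quad \wa_1\wb_2e_{01}+\wc^2e_{10},\quad \wb_1\wb_2e_{11}&&\text{under }M_{00},\\
&\wc\,\wb_2e_{10}+\wc\,\wa_1e_{01},\quad \wc\,\wb_1e_{11},\quad \wc\,\wa_2e_{11},\quad 0&&\text{under }M_{01}.
\end{align*}
The assertion for $M_{00}$ reduces to $\wa_1\wb_2-\wa_2\wb_1=\wc\sin d$. The assertion for $M_{01}$ reduces to $\wc\,\wa_1-\wb_2\sin d=\wa_2\sin(2\eta+d)$ and $\wc\,\wb_2-\wa_1\sin d=\wb_1\sin(2\eta+d)$. These are instances of \eqref{I1}--\eqref{I3}.
\end{proof}

The standard weights are invariant under transposition. Therefore Lemma~\ref{YB} also holds for the matrix of a row, which maps top states to bottom states.

Let $Z_n(x_1,\ldots,x_n;y_1,\ldots,y_n)$ be the sum over $\ASM(n)$ of the products of the standard weights, where row $i$ has parameter $x_i$ and column $j$ has parameter $y_j$. We recall Korepin's properties of this function \cite{Korepin,Kuperberg}.

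\begin{lem}\label{korepin}
The function $Z_n$ is symmetric in the $x_i$ and in the $y_j$, and it is a homogeneous polynomial of degree $n-1$ in $\sin y_n,\cos y_n$. If $x_i+y_j=\eta$, then
$$
Z_n=\wc\prod_{i'\ne i}\wa(x_{i'}+y_j)\prod_{j'\ne j}\wa(x_i+y_{j'})\cdot Z_{n-1},
$$
where $x_i$ and $y_j$ are omitted in $Z_{n-1}$. If $x_i+y_j=-\eta$, the same holds with $\wb$ in place of $\wa$.
\end{lem}

\begin{proof}
The symmetry follows from Lemma~\ref{YB}, because $R(d)$ fixes $e_{00}$ and $e_{11}$. The number of zeros in a column is $n-1$ minus an even number, and $\sin^2+\cos^2=1$ gives the second claim. A zero in the top right corner is odd, and a zero in the top left corner is even. So if $x_1+y_n=\eta$ or $x_1+y_1=-\eta$, only the ASMs with a $1$ in the respective corner contribute. This gives the recursions.
\end{proof}

\section{A sum over subsets for the generating function of trapezoids}

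Let $f$ and $g$ be linear combinations of $\sin$ and $\cos$, and let $m=l-2$. In an $(N,l)$-trapezoid, assign the parameter $x_i$ to row $i$, to the $i$-th column from the left and to the $i$-th column from the right. The bottom entries of these two columns are the ends of row $i$. The central columns have parameters $\by=(y_1,\ldots,y_m)$. All entries receive their standard weights, except for the bottom entries of the $1$-columns. Such an entry in row $i$ is weighted as follows.
$$
\begin{array}{c|cc}
&\text{$11$-column}&\text{$10$-column}\\ \hline
\text{left}&f(x_i)&f(-\eta-x_i)\\
\text{right}&g(x_i)&g(\eta-x_i)
\end{array}
$$
Let $Z^{\nabla}(\bx;\by;f,g)$ be the resulting generating function of $(N,l)$-trapezoids. For a sequence $\by$ of any length, we define
\begin{multline*}
F(\bx;\by;f,g)=\sum_{S\subseteq\{1,\ldots,N\}}\ \prod_{i\in S}\Bigl(f(x_i)\prod_k\wb(x_i+y_k)\Bigr)\prod_{j\notin S}\Bigl(g(x_j)\prod_k\wa(x_j+y_k)\Bigr)\\
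\times\prod_{i\in S,\ j\notin S}\frac{\sin(2\eta+x_i-x_j)}{\sin(x_j-x_i)} .
\end{multline*}
This function is symmetric in $\bx$ and in $\by$. Sums of this type are known for domain wall partition functions \cite{FW}, and a related one appears in \cite{Trapez}.

\begin{theo}\label{subsets}
We have $Z^{\nabla}(\bx;\by;f,g)=F(\bx;\bx\cup\by;f,g)$, where $\bx\cup\by$ denotes the concatenation of the two sequences.
\end{theo}

Let $\Psi(\bx)\in V^{\otimes N}$ be the vector whose coefficient of $e_{r_1\ldots r_N}$ is the generating function of the fillings of the $N$ leftmost columns in which row $i$ ends in state $r_i$. Let $\Psi^*(\bx)$ be the analogous row vector for the $N$ rightmost columns, where row $i$ starts in state $r_i$ and ends in state $1$. With $D=M_{00}$, we have
\begin{equation}\label{decomp}
Z^{\nabla}(\bx;\by;f,g)=\Psi^*(\bx)\,D(\bx;y_m)\cdots D(\bx;y_1)\,\Psi(\bx).
\end{equation}

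\begin{lem}\label{exchange}
With $d=x_i-x_{i+1}$, we have $R_i(d)\Psi(\bx)=\Psi(\bx^{(i)})$ and $\Psi^*(\bx)=\Psi^*(\bx^{(i)})R_i(d)$.
\end{lem}

\begin{proof}
The three entries in positions $(i,i)$, $(i,i+1)$, $(i+1,i+1)$ define a matrix $K(x_i,x_{i+1})$ that maps the top states of the two columns to the right states of the two rows. We first verify the reflection equation
\begin{equation}\label{refl}
R(d)\,K(x_1,x_2)=K(x_2,x_1)\,R(d),\qquad d=x_1-x_2 .
\end{equation}
In this proof, we abbreviate $a=\wa(x_1+x_2)$, $b=\wb(x_1+x_2)$, $h_i=\wa(2x_i)$, $f_i=f(x_i)$ and $\hf_i=f(-\eta-x_i)$. In the basis $e_{00},e_{10},e_{01},e_{11}$,
$$
K(x_1,x_2)=\begin{pmatrix}
ah_1h_2&a\hf_1h_2&bh_1\hf_2+\wc f_1h_2&b\hf_1\hf_2\\
\wc h_1\hf_2+bf_1h_2&\wc\hf_1\hf_2&af_1\hf_2&0\\
ah_1f_2&a\hf_1f_2&\wc f_1f_2&0\\
bf_1f_2&0&0&0
\end{pmatrix}.
$$
We need the identities
\begin{gather*}
af_2-\hf_2\sin d=h_2f_1,\qquad a\hf_2-f_2\sin d=h_2\hf_1,\\
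\wc h_1-b\sin d=a\sin(2\eta+d).
\end{gather*}
In the first two, both sides are linear combinations of $\sin x_1,\cos x_1$ that agree at $x_1=x_2$ and at $x_1=-\eta-x_2$. The third is \eqref{I2}.

The last row, the last column and the top left entry of \eqref{refl} are clear. The central $2\times2$ block is equivalent to
$$
a(f_1\hf_2-f_2\hf_1)=(f_1f_2-\hf_1\hf_2)\sin d,
$$
which follows by eliminating $h_2$ from the first two identities. The entries $(3,1)$ and $(1,2)$ of \eqref{refl} state that
\begin{align*}
\wc\,ah_1f_2-(\wc h_1\hf_2+bf_1h_2)\sin d&=ah_2f_1\sin(2\eta+d),\\
\wc\,a\hf_2h_1-(bh_2\hf_1+\wc f_2h_1)\sin d&=a\hf_1h_2\sin(2\eta+d).
\end{align*}
They follow from the first and the second identity, respectively, combined with the third.

Hence the difference $E$ of the two sides of \eqref{refl} vanishes outside the entries $(2,1)$ and $(1,3)$. Exchanging $x_1$ and $x_2$ turns $E$ into $-R(-d)ER(-d)$, so this matrix also vanishes outside these two entries. Its entries $(3,1)$ and $(1,2)$ are non-zero multiples of $E_{2,1}$ and $E_{1,3}$. Therefore $E=0$.

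Now apply $R_i(d)$ to $\Psi(\bx)$. By Lemma~\ref{YB}, it passes through the columns $N,N-1,\ldots,i+2$ and exchanges the two row parameters on the way. By \eqref{refl}, it then passes through $K$, after which it acts on the states of the columns $i,i+1$. The transposed form of Lemma~\ref{YB} moves it up through the rows $i-1,\ldots,1$, exchanging the two column parameters. At the top it acts on $e_{00}$, which it fixes. This proves the first assertion.

Reflecting the $N$ rightmost columns in a vertical axis replaces each row state $r$ by $1-r$ and exchanges even and odd zeros. Since $\wb(x)=\wa(-x)$, the vector $\Psi^*(\bx)$ is obtained from $\Psi(-\bx)$, formed with $x\mapsto g(-x)$ in place of $f$, by exchanging $0$ and $1$ in the indices. As $R$ is symmetric and invariant under this exchange, we get $\Psi^*(\bx)R_i(-d)=\Psi^*(\bx^{(i)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subsets}]
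We diagonalize the matrices $D(\bx;y)$ simultaneously, in the spirit of the $F$-basis of \cite{MS}. Fix $S\subseteq\{1,\ldots,N\}$ with $|S|=k$, and put
$$
\lambda_S(y)=\prod_{i\in S}\wb(x_i+y)\prod_{j\notin S}\wa(x_j+y),\qquad e=e_{1^k0^{N-k}},\qquad \bar e=e_{0^{N-k}1^k}.
$$
Let $\bx'$ and $\bx''$ be obtained from $\bx$ by moving the $x_i$ with $i\in S$ to the front and to the back, respectively, keeping the order within the two groups. A non-zero column with sum $0$ contains a $1$ above a $-1$. The row of the $1$ changes its state from $0$ to $1$, and the row of the $-1$ changes it from $1$ to $0$. Consequently
$$
D(\bx';y)\,e=\lambda_S(y)\,e,\qquad \bar e^{\,T}D(\bx'';y)=\lambda_S(y)\,\bar e^{\,T}.
$$

Choose a sequence of adjacent transpositions that transforms $\bx$ into $\bx'$, and let $U$ be the product of the associated matrices $R$ from Lemma~\ref{YB}. Let $U'$ be the corresponding product for a sequence of $k(N-k)$ adjacent transpositions that transforms $\bx'$ into $\bx''$. By Lemma~\ref{YB},
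$$
v_S=U^{-1}e\qquad\text{and}\qquad w_S=\bar e^{\,T}U'U
$$
are a right and a left eigenvector of $D(\bx;y)$ with eigenvalue $\lambda_S(y)$, for every $y$. The product $U'$ has one factor with argument $x_i-x_j$ for each pair $i\in S$, $j\notin S$. In order to get from $e$ to $\bar e$, every factor has to move a $1$ one place to the right. Thus
$$
w_Sv_S=\bar e^{\,T}U'e=\prod_{i\in S,\ j\notin S}\frac{\sin(x_j-x_i)}{\sin(2\eta+x_i-x_j)} .
$$
The $2^N$ functions $\lambda_S$ are distinct, so $w_Sv_{S'}=0$ for $S\ne S'$, and $\sum_Sv_Sw_S/(w_Sv_S)$ is the identity matrix. Inserting it into \eqref{decomp} and using Lemma~\ref{exchange}, we obtain
\begin{equation}\label{spectral}
Z^{\nabla}(\bx;\by;f,g)=\sum_S\frac{\bigl(\Psi^*(\bx')e\bigr)\bigl(\bar e^{\,T}\Psi(\bx'')\bigr)}{w_Sv_S}\prod_{h=1}^m\lambda_S(y_h).
\end{equation}

Only one filling contributes to $\bar e^{\,T}\Psi(\bx'')$. Indeed, a row that has only zeros above it contains no $-1$, so the first $N-k$ rows vanish. The remaining $k$ rows have total sum $k$ and occupy $k$ columns, so all of these are $1$-columns. Going down row by row, we see that each of the remaining rows is $(1,0,\ldots,0)$. Therefore
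$$
\bar e^{\,T}\Psi(\bx'')=\prod_{i\in S}f(x_i)\prod_{\substack{i<i'\\ i,i'\in S}}\wb(x_i+x_{i'})\prod_{\substack{j\le j'\\ j,j'\notin S}}\wa(x_j+x_{j'})\prod_{\substack{i\in S\\ j\notin S}}\wa(x_i+x_j),
$$
and, by reflection,
$$
\Psi^*(\bx')e=\prod_{j\notin S}g(x_j)\prod_{\substack{j<j'\\ j,j'\notin S}}\wa(x_j+x_{j'})\prod_{\substack{i\le i'\\ i,i'\in S}}\wb(x_i+x_{i'})\prod_{\substack{i\in S\\ j\notin S}}\wb(x_i+x_j).
$$
The product of the two is $\prod_{i\in S}f(x_i)\prod_{j\notin S}g(x_j)\prod_{h=1}^N\lambda_S(x_h)$, and so \eqref{spectral} is the asserted formula.
\end{proof}

\section{Application of Theorem~\ref{subsets} to ASTs}

We now choose
\begin{equation}\label{rowfamily}
f_z(x)=\sin(2\eta+x-z),\qquad g_z(x)=\sin(2\eta-x+z).
\end{equation}
The weights of the $10$-columns are then $f_z(-\eta-x)=\wb(x+z)$ on the left and $g_z(\eta-x)=\wa(x+z)$ on the right.

\begin{prop}\label{asm}
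For $N\ge0$, we have
$$
Z_{N+1}(x_1,\ldots,x_N,z;y_1,\ldots,y_{N+1})=\wc\,F(x_1,\ldots,x_N;y_1,\ldots,y_{N+1};f_z,g_z).
$$
\end{prop}

\begin{proof}
We use induction on $N$. For $N=0$, both sides equal $\wc$. Let $N\ge1$ and $y=y_{N+1}$. Both sides are homogeneous of degree $N$ in $\sin y,\cos y$. As $2N\ge N+1$, it suffices to compare them at the $2N$ points $y=\pm\eta-x_i$, and by symmetry we may take $i=N$. Write $F'$ for $F$ with $x_N$ and $y$ omitted.

If $y=\eta-x_N$, only the subsets with $N\notin S$ contribute to $F$. We have $\wa(x_N+y)=\wc$ and $g_z(x_N)=\wa(z+y)$, and for $i\in S$
$$
\wb(x_i+y)\,\frac{\sin(2\eta+x_i-x_N)}{\sin(x_N-x_i)}=\wa(x_i+y).
$$
Hence $F=\wc\,\wa(z+y)\prod_{i<N}\wa(x_i+y)\prod_{k\le N}\wa(x_N+y_k)\cdot F'$.

If $y=-\eta-x_N$, only the subsets with $N\in S$ contribute. We have $\wb(x_N+y)=\wc$ and $f_z(x_N)=\wb(z+y)$, and for $j\notin S$
$$
\wa(x_j+y)\,\frac{\sin(2\eta+x_N-x_j)}{\sin(x_j-x_N)}=\wb(x_j+y).
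$$
This gives the same formula with $\wb$ in place of $\wa$. These are the two recursions of Lemma~\ref{korepin}.
\end{proof}

Theorem~\ref{subsets} with $l=3$ and Proposition~\ref{asm} yield the multivariate form of our main result.

\begin{theo}\label{master}
For $n\ge2$ and $\bx=(x_1,\ldots,x_{n-1})$, we have
$$
\wc\,Z^{\nabla}(\bx;y;f_z,g_z)=Z_n(x_1,\ldots,x_{n-1},z;\,x_1,\ldots,x_{n-1},y).
$$
\end{theo}

The left-hand side is a generating function of ASTs of order $n$, in which the factor $\wc$ is the weight of the bottom $1$.

\section{Proofs of Theorems~\ref{main} and \ref{double}}\label{hom}

The case $n=1$ is trivial, so let $n\ge2$. We set all $x_i$ equal to $\xi$. From now on, $a=\wa(2\xi)$, $b=\wb(2\xi)$, $c=\wc$, $a_x=\wa(\xi+x)$ and $b_x=\wb(\xi+x)$. Let
\begin{equation}\label{param}
u=\frac{a^2}{b^2},\qquad v=\frac{c^2}{b^2},\qquad t=\frac{a_z\,b}{b_z\,a},\qquad s=\frac{a_y\,b}{b_y\,a}.
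\end{equation}
By the law of sines, $a:b:c$ can be the ratio of the sides of any triangle. Moreover, $t$ and $s$ are non-constant functions of $z$ and $y$. So the quadruples \eqref{param} form a Zariski dense set, and it is enough to prove our identities for them. By \eqref{I1},
\begin{equation}\label{delta}
\sin(z-\xi)=(t-1)\frac{a\,b_z}{c},\qquad \sin(y-\xi)=(s-1)\frac{a\,b_y}{c}.
\end{equation}
Together with \eqref{I3} and \eqref{I2}, this gives
\begin{equation}\label{ab}
f_z(\xi)=c\,\alpha\,\frac{b_z}{b},\qquad g_z(\xi)=c\,\beta\,\frac{b_z}{b}.
\end{equation}

\begin{proof}[Proof of \eqref{adjacent}]
If all parameters equal $\xi$, Lemma~\ref{count} shows that the standard weight of an ASM or AST of order $n$ is $b^{n^2-n}c^nu^{\inv}v^{\mu}$. We determine the factor by which this changes on the two sides of Theorem~\ref{master}.

Consider an AST. The standard weights of the bottom entries of left $11$-, left $10$-, right $11$- and right $10$-columns are $c,b,c,a$. They are replaced by $f_z(\xi),b_z,g_z(\xi),a_z$. By \eqref{ab}, and because there are $n-1$ such columns, this gives the factor $(b_z/b)^{n-1}\alpha^{p_1}\beta^{q_1}t^{q_0}$. The central column has $n-1-2\kappa$ zeros, of which $\nu$ are even. It gives the factor $(b_y/b)^{n-1-2\kappa}s^{\nu}$. Applying \eqref{I5} at $x=2\xi$ and at $x=\xi+y$, we find
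$$
\frac{b^2}{b_y^2}=\frac{1+(v-1-u)s+us^2}{v}=\gamma .
$$
Thus the left-hand side of Theorem~\ref{master} is the left-hand side of \eqref{adjacent} multiplied by
\begin{equation}\label{norm}
b^{n^2-n}c^n\,(b_zb_y/b^2)^{n-1}.
\end{equation}

For ASMs, we use the symmetry of $Z_n$ to assign $z$ to the top row and $y$ to the first column. In these two lines, the zeros before the $1$ are even and the zeros after it are odd. If $a_{1,1}=1$, the factor is $(b_zb_y/b^2)^{n-1}$. Otherwise, the entries other than the corner give $(b_zb_y/b^2)^{n-2}t^{\tp-2}s^{\lf-2}$. By \eqref{I4} and \eqref{delta}, the corner gives
$$
\frac{\wa(z+y)}{a}=\frac{a_za_y-\sin(z-\xi)\sin(y-\xi)}{a^2}=\frac{b_zb_y}{b^2}\Bigl(st-\frac{(s-1)(t-1)}{v}\Bigr).
$$
So the right-hand side of Theorem~\ref{master} is the right-hand side of \eqref{adjacent} multiplied by \eqref{norm}.
\end{proof}

Theorem~\ref{main} is the case $s=1$ of \eqref{adjacent}.

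\begin{proof}[Proof of Corollary~\ref{marked}]
An ASM or AST of order $n$ has $n+\mu$ entries equal to $1$. After multiplying Theorem~\ref{main} by $v^n$, every $1$ has weight $v$, except for the bottom entries of the left and right $11$-columns of ASTs, which have weights $v\alpha$ and $v\beta$. For (1), put $u=1$ and $v=1+\varepsilon$, so that $v\alpha=t+\varepsilon$ and $v\beta=1+\varepsilon t$, and let $\varepsilon$ be the weight of a mark. For (2), put $v=u+1+\varepsilon$, so that $v\alpha=ut+1+\varepsilon$ and $v\beta=ut+1+\varepsilon t$, and let $u,1,\varepsilon$ be the weights of red, blue and green.
\end{proof}

\begin{proof}[Proof of \eqref{opposite}]
Let $\eta=\pi/3$ and $\xi=0$, so that $u=v=1$ and $\gamma=1-s+s^2$. Then $f_z(x)=\wb(x-z)$ and $g_z(x)=\wa(x-z)$, so Proposition~\ref{asm} reads
$$
Z_n(\bx,z;y_1,\ldots,y_n)=\wc\,F(\bx;y_1,\ldots,y_n,-z;1,1).
$$
It follows that $Z_n$ is symmetric in the union of the row parameters and the negated column parameters, a fact due to Stroganov \cite{Stroganov} and Okada \cite{Okada}. In particular,
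$$
Z_n(0,\ldots,0,z;0,\ldots,0,y)=Z_n(z,0,\ldots,0,-y;0,\ldots,0).
$$
On the right, the zeros before the $1$ in the bottom row have weight $\wb(-y)=a_y$, and the zeros after it have weight $\wa(-y)=b_y$. Therefore this function is \eqref{norm} times $\sum_At^{\tp(A)-1}s^{\bt(A)-1}$. We have already seen that it is also \eqref{norm} times the left-hand side of \eqref{opposite}.
\end{proof}

\section{Proof of Theorem~\ref{trapezoid}}

We keep the notation of Section~\ref{hom}, but exchange the weights of the $11$-columns and the $10$-columns. More precisely, we take
$$
f(x)=\wb(x+z),\qquad g(x)=\lambda\,\wa(x+z),\qquad\text{where }\lambda\,(a/b)^l=uw .
$$
Then $f(-\eta-x)=f_z(x)$ and $g(\eta-x)=\lambda g_z(x)$, and Theorem~\ref{subsets} becomes
\begin{equation}\label{colfamily}
Z^{\nabla}(\bx;\by;f,g)=F(\bx;\bx\cup\by\cup(z);1,\lambda).
\end{equation}
We evaluate both sides when all parameters except $z$ are equal to $\xi$.

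An $(N,l)$-trapezoid has $N(N+l-1)$ entries. By Lemma~\ref{count}, its standard weight is
$$
b^{N(N+l-2)}c^N\,u^{\inv}v^{\mu}(a/b)^{(l-1)(q_0+q_1)}.
$$
By \eqref{ab}, a left $11$-, left $10$-, right $11$- or right $10$-column multiplies this by $b_z/c$ times
$$
1,\qquad v\alpha,\qquad \lambda t\,a/b,\qquad \lambda v\beta\,b/a,
$$
respectively. As $v\alpha=v+(t-1)u$ and $v\beta=1+(v-1)t$, the left-hand side of \eqref{colfamily} is $b^{N(N+l-2)}b_z^N$ times the left-hand side of Theorem~\ref{trapezoid}.

Next we write the right-hand side of \eqref{colfamily} as a determinant. Let $\tilde\by$ be a sequence of $N+l-1$ independent parameters, and put $H(x)=\lambda\prod_{k>N}\wa(x+\tilde y_k)/\wb(x+\tilde y_k)$. We claim that
\begin{equation}\label{ratio}
\frac{F(\bx;\tilde\by;1,\lambda)}{F(\bx;\tilde\by;1,0)}
=\frac{\det_{1\le i,k\le N}\bigl(\wa(x_i+\tilde y_k)^{-1}+H(x_i)\,\wb(x_i+\tilde y_k)^{-1}\bigr)}{\det_{1\le i,k\le N}\bigl(\wa(x_i+\tilde y_k)^{-1}\bigr)} .
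\end{equation}
To see this, expand the numerator by linearity in the rows, and let $S$ be the set of rows in which the first summand is chosen. Apply Cauchy's formula
$$
\det_{1\le i,k\le N}\frac1{\sin(\theta_i+\tilde y_k)}=\frac{\prod_{i<j}\sin(\theta_i-\theta_j)\sin(\tilde y_i-\tilde y_j)}{\prod_{i,k}\sin(\theta_i+\tilde y_k)}
$$
with $\theta_i=x_i+\eta$ for $i\in S$ and $\theta_j=x_j-\eta$ for $j\notin S$. The contribution of $S$ to the right-hand side of \eqref{ratio} is then
$$
\prod_{j\notin S}\Bigl((-1)^{N+1}H(x_j)\prod_{k\le N}\frac{\wa(x_j+\tilde y_k)}{\wb(x_j+\tilde y_k)}\Bigr)\prod_{i\in S,\ j\notin S}\frac{\sin(2\eta+x_i-x_j)}{\sin(x_i-x_j)} .
$$
Since $(N+1)(N-|S|)\equiv|S|(N-|S|)\pmod 2$, this is also its contribution to the left-hand side.

Now put $\tilde y_N=z$ and let all other parameters tend to $\xi$. For generic $z$, the right-hand side of \eqref{ratio} is holomorphic near the limit point, so the order of the limits is irrelevant. The denominator on the left tends to $b^{N(N+l-2)}b_z^N$. To compute the right-hand side, we use the local coordinates
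$$
X=\frac{b\sin(x-\xi)}{c\,a_x},\qquad Y=\frac{c\sin(y-\xi)}{b\,a_y}.
$$
By \eqref{I1}, we have $b_x/a_x=(b/a)(1-vX)$ and $b_y/a_y=(b/a)(1-Y)$. In particular, $y=z$ corresponds to $Y_0=1-1/t$. By \eqref{I4} and its analogue for $\wb$,
$$
\wa(x+y)=\frac{a_xa_y}{a}(1-XY),\qquad \wb(x+y)=\frac{a_xa_yb}{a^2}\bigl((1-vX)(1-Y)-uXY\bigr).
$$
The factors $a/(a_xa_y)$ cancel in the quotient \eqref{ratio}. What remains in the numerator is the kernel
$$
G(X,Y)=\frac1{1-XY}+\frac{uw}{(1-vX)^l\,\bigl(1-Y(1+L)\bigr)},\qquad L=\frac{uX}{1-vX},
$$
and the denominator is the case $w=0$.

After dividing both determinants by the Vandermonde products, the limit is obtained by taking Taylor coefficients. With indices $0\le i,j\le N-1$, the entries become $[X^iY^j]\,G(X,Y)$ for $j<N-1$, and $[X^i]\,G(X,Y_0)$ for $j=N-1$. We subtract $Y_0^j$ times column $j$ from the last column for all $j<N-1$, and then remove the factor $Y_0^{N-1}$, which is the value of the denominator. Since $1-Y_0(1+L)=(1-(t-1)L)/t$, we conclude that the left-hand side of Theorem~\ref{trapezoid} equals $\det(\delta_{i,j}+uw\,B_{i,j})$, where
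\begin{equation}\label{B}
B_{i,j}=[X^i]\ \frac{(1+L)^j}{(1-vX)^l}\times\begin{cases}1,&j<N-1,\\[1mm] \dfrac{t}{1-(t-1)L},&j=N-1.\end{cases}
\end{equation}

It remains to interpret this determinant, which we do as in \cite{BDZ,Trapez}. Put $k=l-1$. A row of length $j+1$ of an element of $\mathcal C(N,k)$ is encoded by a lattice path from $(0,j+k+1)$ to $(j,1)$ with steps $(1,0)$ and $(0,-1)$. The heights of the horizontal steps are the parts after the first one. Column strictness means that the paths do not intersect. A horizontal step ending at $(e,h)$ has weight $u$ if $h>e+k$ and weight $v$ otherwise, with an extra factor $t$ if $h=N+k$. The first part of a row is non-special, and it is maximal if and only if $j=N-1$. So each path has an additional weight $uw$, or $uwt$ if $j=N-1$.

Consider the paths from $(0,j+k+1)$ to $(i,1)$. A horizontal step satisfies $h>e+k$ if and only if it is one of the first $j$ steps. If there are $r$ such steps, then these and the remaining $i+k$ steps contribute
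$$
u^r\binom{i+k}{i-r}v^{i-r}=[X^i]\ \frac{L^r}{(1-vX)^l}.
$$
For $j<N-1$, the generating function of the paths is therefore $B_{i,j}$. For $j=N-1$, the steps at height $N+k$ form an initial run of length at most $i\le j$. So $(1+L)^j$ has to be replaced by
$$
\sum_{r=0}^{j-1}(tL)^r(1+L)^{j-1-r}+(tL)^j\equiv\frac{(1+L)^j}{1-(t-1)L}\pmod{X^{j+1}}.
$$
Together with the factor $t$ of the first part, this is again $B_{i,j}$.

Finally, $\det(\delta_{i,j}+uw\,B_{i,j})$ is the sum of the principal minors of $uwB$. By the Lindstr\"om--Gessel--Viennot theorem \cite{Lind,GV}, the minor indexed by $J$ is the generating function of the elements of $\mathcal C(N,k)$ with row lengths $j+1$, $j\in J$. This completes the proof. \qed

\section{Future work}

Our proofs are not bijective, and we have not found a natural statistic on undecorated ASTs whose joint distribution with $\mu$ and $\inv$ is that of $\tp$. The statistic $\rho$ itself does not have this property. We saw this for $\mu$ in the introduction, and for $\inv$ it already fails at $n=3$, where an AST has $\rho=3$ and $\inv=0$. Similarly, it would be desirable to remove the minus sign from \eqref{opposite}, and to extend that identity to arbitrary $u$ and $v$.

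Theorem~\ref{main} does not survive the restriction to prescribed zero columns and zero corners that is studied in \cite{Gangl2}. For $n=2$, this restriction separates the two ASTs, whose weights $\alpha$ and $u\beta$ are not monomials. A common generalization of the two results would therefore require different weights.

\end{document}
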